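\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\Normal}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{Probabilistic forecast reconciliation beyond the Gaussian framework}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forecasts for a hierarchy of time series are usually made to add up by projecting them onto the subspace of coherent values. Among projections, MinT (minimum trace) is known to have the smallest expected logarithmic score when the base forecast errors are Gaussian with a known covariance matrix. We determine what happens for other scores, nonlinear methods, non-Gaussian errors and an unknown covariance matrix.

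For $m$ series, of which $n\ge2$ are at the bottom level, we prove three results. (a) A projection is the best one for every translation invariant proper scoring rule if and only if its error is independent of the incoherence of the base forecasts. It is then minimax among all methods, linear or not. (b) Over log-concave error distributions, the largest excess logarithmic score of MinT is $\frac d2\log(n/d)+O(d)$ relative to the best projection and $\frac d2\log(m/d)+O(d)$ relative to the minimax method, where $d=\min(n,m-n)$. (c) If the covariance matrix must be learned from $T$ Gaussian errors, the minimax excess logarithmic score is finite exactly when $T\ge m$. We give its value and a method that attains it.
\end{abstract}

\section{Introduction}

Sales of individual products add up to the sales of product groups, and regional electricity loads add up to the national load. Forecasts made separately for the series in such a hierarchy, called base forecasts, rarely respect these identities. Reconciliation adjusts them so that they do. Hyndman et al.\ (2011) used the orthogonal projection onto the coherent subspace (OLS). Wickramasuriya et al.\ (2019) derived the projection with the smallest error variance, known as MinT.

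Panagiotelis et al.\ (2023) defined the reconciliation of a predictive distribution as its image under a map into the coherent subspace, and fitted affine maps by optimizing a score numerically. Corani et al.\ (2021) and Zambon et al.\ (2024) instead conditioned the distribution on the constraints, which reproduces MinT in the Gaussian case. Our starting point is the main theorem of Wickramasuriya (2024): for a Gaussian base distribution with the true error covariance matrix, MinT minimizes the expected logarithmic score among projections. Two findings in the experiments of that paper lie outside the theorem. MinT also did well under other scores, but with a sample covariance matrix from a short history it could have the worst logarithmic score of the methods compared.

Later work has addressed parts of this. For elliptical errors, Principato et al.\ (2026) proved that MinT is the most efficient projection for component-wise conformal intervals. Carrara et al.\ (2025) placed an inverse Wishart prior on the covariance matrix and obtained a multivariate $t$ forecast that performs well empirically. As Nugteren et al.\ (2026) note, guarantees for the logarithmic score have remained confined to the Gaussian case.

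We strengthen the Gaussian theorem in three ways. First, Theorem~\ref{thm:all} characterizes, with no assumption on the error distribution, when one projection is best for all translation invariant proper scores. Gaussian MinT meets the condition, so the earlier theorem is a special case. Second, Theorem~\ref{thm:lc} finds how much logarithmic score MinT can lose under log-concave errors, including the sharp leading constant. Its main ingredient is a conditional entropy inequality, Proposition~\ref{prop:ent}, which appears to be new. Third, Theorem~\ref{thm:unknown} gives the exact cost of not knowing a Gaussian covariance matrix.

Section~\ref{sec:prelim} fixes the setting, and Sections~\ref{sec:all}--\ref{sec:unknown} prove the three theorems. Section~\ref{sec:app} evaluates the finite-sample formulas for two hierarchies, and Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

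\subsection{Notation and definitions}

We fix the forecast origin and horizon and omit them from the notation. The vector of all $m$ series is $y=Sb$, where $b\in\R^n$ holds the bottom-level series. There are $k=m-n\ge1$ aggregates. Write
\[
S^\top=[\,S_a^\top\mid I_n\,],\qquad J=[\,0\mid I_n\,],\qquad U^\top=[\,I_k\mid -S_a\,],
\]
so that $JS=I_n$ and $U^\top S=0$. Let $\hat y$ be the base point forecast, and let $F$ be the law of its error $\eps=y-\hat y$. The base probabilistic forecast is $F$ shifted by $\hat y$. The \emph{incoherence}
\[
z=U^\top\eps=-U^\top\hat y
\]
is known when the forecast is made. We write $\law(\cdot)$ for the law of a random vector and $a+P$ for the law $P$ shifted by $a$.

\begin{definition}[Reconciliation rule]
A rule is a Markov kernel $Q$, which may depend on $F$, assigning to each $\hat y\in\R^m$ a predictive law $Q_{\hat y}$ for $b$. A projection is a rule of the form $Q_{\hat y}=G\hat y+\law(G\eps)$ with $GS=I_n$. We identify it with $G$.
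\end{definition}

The forecast for $y$ is the image of $Q_{\hat y}$ under $S$. Given one projection $G_0$, the others are $G_0+XU^\top$ with $X\in\R^{n\times k}$. If $F$ has a positive definite covariance matrix $W$, MinT and its error are
\[
G^*=\Sigma S^\top W^{-1},\qquad \Sigma=(S^\top W^{-1}S)^{-1},\qquad u=G^*\eps .
\]
Since $G^*WU=0$, MinT is the unique projection whose error is uncorrelated with $z$. For $G=G^*+XU^\top$,
\begin{equation}\label{eq:loewner}
G\eps=u+Xz,\qquad GWG^\top=\Sigma+XU^\top WUX^\top\succeq\Sigma .
\end{equation}

\subsection{Scoring rules}

A scoring rule $s(P,b)$ is \emph{proper} if $H(P):=\int s(P,b)\,P(db)\le\int s(P',b)\,P(db)$ for all $P,P'$, and strictly proper if equality forces $P'=P$ (Gneiting and Raftery, 2007). It is \emph{translation invariant} if $s(a+P,a+b)=s(P,b)$. If a score is defined only on a class of laws, all laws being scored are understood to lie in that class and to have well-defined expected scores.

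A score for $y$, or for one series, is a score for $b$ through $y=Sb$. The logarithmic score $-\log p(b)$, the energy score, the continuous ranked probability score (CRPS) and the interval score are translation invariant. The variogram score is not. For the logarithmic score, $H$ is the differential entropy $h$.

\begin{definition}[Risk]
A scenario is a joint law of $(b,\hat y)$ under which $Sb-\hat y\sim F$. The risk $R(Q)$ is the supremum of $\E\,s(Q_{\hat y},b)$ over all scenarios.
\end{definition}

The first lemma shows that for projections the risk is simply the expected score. Its lower bound uses the familiar fact that a conditional law is the best forecast based on the conditioning information (see Holzmann and Eulert, 2014).

\begin{lemma}\label{lem:risk}
Let $s$ be proper and translation invariant. A projection $G$ has expected score $H(\law(G\eps))$ in every scenario. Moreover, for any projection $G$,
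\[
\min_Q R(Q)=\E\,H(\law(G\eps\mid z)),
\]
and reconciliation by conditioning has this expected score in every scenario.
\end{lemma}

\begin{proof}
The first claim follows from $b=G\hat y+G\eps$ and invariance. Conditioning is the rule $Q_{\hat y}=G\hat y+\law(G\eps\mid z=-U^\top\hat y)$, and its expected score is found in the same way. Now take the scenario $b=G\eps$, $\hat y=SG\eps-\eps$. Here $G\hat y=0$ and $U^\top\hat y=-z$, and these equations determine $\hat y$ from $z$. Every rule is then a function of $z$, so by propriety its expected score is at least $\E\,H(\law(b\mid z))$.
\end{proof}

\section{Reconciliation under arbitrary scoring rules}\label{sec:all}

The next lemma is a version for scoring rules of the convolution criterion for comparing translation experiments (Boll, 1955; Torgersen, 1972).

\begin{lemma}\label{lem:boll}
Let $P_0,P_1$ be laws on $\R^n$ such that $P_1\ne P_0*\Xi$ for every law $\Xi$. Then $H(P_1)<H(P_0)$ for some bounded, strictly proper, translation invariant score defined on all laws.
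\end{lemma}

\begin{proof}
For $f\in C_0(\R^n)$ and a law $P$, put $f_P(a)=\int f(x+a)P(dx)$, which again lies in $C_0(\R^n)$. Hence $\Xi\mapsto P_0*\Xi$ is weak-$*$ continuous on the compact convex set of subprobability measures. Its image does not contain $P_1$. By the Hahn--Banach theorem, some $f$ satisfies $f_{P_1}(0)>\sup_a f_{P_0}(a)$.

If $\sup f_P>0$, let $a_P$ be the lexicographically smallest maximizer of $f_P$, and set $s_0(P,b)=-f(b+a_P)$. Otherwise $\sup f_P=0$, and we set $s_0(P,b)=0$. This score is bounded, and it is invariant because $a_{c+P}=a_P-c$. Under $P$, every report has expected score at least $-\sup f_P$, and the report $P$ attains this value. Thus $s_0$ is proper and has $H(P_1)<H(P_0)$. Adding a small multiple of the kernel score with kernel $\exp(-\|x-x'\|^2)$ makes it strictly proper and preserves the other properties.
\end{proof}

\begin{theorem}\label{thm:all}
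Let $n\ge2$, let $F$ be any law on $\R^m$, and let $G_0$ be a projection. The following are equivalent.
\begin{enumerate}
\item[(a)] $G_0\eps$ and $z$ are independent.
\item[(b)] For every translation invariant proper score, $G_0$ minimizes the risk among all rules.
\item[(c)] For every bounded, translation invariant, strictly proper score, $G_0$ minimizes the expected score among projections.
\end{enumerate}
If $F$ has a positive definite covariance matrix, only MinT can satisfy these conditions. If in addition $F$ is Gaussian, MinT does satisfy them.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:risk} shows that (a) implies (b), and (b) contains (c). Assume (c), and let $\phi(t,w)$ be the joint characteristic function of $(G_0\eps,z)$. By Lemmas~\ref{lem:risk} and~\ref{lem:boll}, for every $X$ there is a law $\Xi$ with $\law(G_0\eps+Xz)=\law(G_0\eps)*\Xi$. For $X=aw^\top$ this reads
\[
\phi\bigl(t,(a^\top t)w\bigr)=\phi(t,0)\,\widehat\Xi(t),\qquad t\in\R^n .
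\]
Therefore $\widehat\Xi(t)=1$ for all small $t$ orthogonal to $a$. It follows that $\Xi$ is concentrated on the line $\R a$, so $\widehat\Xi(t)$ depends only on $a^\top t$.

Given linearly independent $t,t'$, choose $a$ with $a^\top t=a^\top t'=1$. Then $\widehat\Xi(t)=\widehat\Xi(t')$, and hence
\[
\phi(t,w)\,\phi(t',0)=\phi(t',w)\,\phi(t,0).
\]
As $n\ge2$, we may fix $t\ne0$ and let $t'\to0$. This gives $\phi(t,w)=\phi(t,0)\phi(0,w)$, which is (a). The last two claims hold because MinT is the unique projection whose error is uncorrelated with $z$.
\end{proof}

Neither restriction in the theorem can be dropped. For $n=1$ and a spherical Cauchy vector $(G_0\eps,z)$, each $G_0\eps+Xz$ is distributed as $G_0\eps$ plus independent Cauchy noise. Propriety and invariance give $H(P*\Xi)\ge H(P)$, so (c) holds although (a) fails.

To see that invariance matters, let $F$ be Gaussian, let $b$ be a constant outside the unit ball, and use the Brier score for that ball. The expected score of $G^*+XU^\top$ is positive and tends to zero as $\|X\|\to\infty$, so MinT is not optimal. However, in any scenario where $u$ is independent of $\hat y$, MinT issues $\law(b\mid\hat y)$. It is then optimal for every proper score, including the variogram score.

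For the usual scores, optimality among projections extends to elliptical errors. Part (a) below rests on the same observation as the result of Principato et al.\ (2026) on interval lengths.

\begin{proposition}\label{prop:ell}
Let $n\ge2$. Let $F$ have characteristic function $e^{it^\top\mu}\varphi(t^\top Wt)$, with $W$ positive definite and $\varphi\not\equiv1$, and define MinT using this $W$.
\begin{enumerate}
\item[(a)] Among projections, MinT minimizes the expected logarithmic and energy scores, and the expected logarithmic score, CRPS and interval score of every series, whenever these are finite.
\item[(b)] A projection satisfying the conditions of Theorem~\ref{thm:all} exists only if $F$ is Gaussian.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Up to a shift, $G\eps$ is distributed as $(GWG^\top)^{1/2}\xi$, where $\xi$ is spherical with a law not depending on $G$. Thus $h(G\eps)=h(\xi)+\frac12\log\det(GWG^\top)$. Also, $\theta^\top SG\eps$ is a shifted copy of $\sigma_G(\theta)\xi_1$, where $\sigma_G(\theta)^2=\theta^\top SGWG^\top S^\top\theta$. Each expected marginal score is therefore increasing in the corresponding $\sigma_G(\theta)$. The Euclidean norm of $x$ is a constant multiple of the average of $|\theta^\top x|$ over the unit sphere, so the expected energy score is a constant multiple of the average of $\sigma_G(\theta)$. Now apply \eqref{eq:loewner}.

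(b) Suppose $G_0\eps$ and $z$ are independent. Fix $w\ne0$, and choose $t\ne0$ with $t^\top G_0WUw=0$. Evaluating the joint characteristic function at multiples of $t$ and $w$ gives $\varphi(\alpha+\beta)=\varphi(\alpha)\varphi(\beta)$ for all $\alpha,\beta\ge0$. By continuity $\varphi$ is an exponential, so $F$ is Gaussian.
\end{proof}

\section{Reconciliation under log-concave errors}\label{sec:lc}

We now use the logarithmic score and assume only that $F$ has a log-concave density. This allows skewness, exponential tails and bounded support. By Lemma~\ref{lem:risk}, the excess risks of MinT over the best projection and over the best rule are
\begin{equation}\label{eq:delta}
\Delta_{\rm proj}=\sup_X\{h(u)-h(u+Xz)\},\qquad
\Delta_{\rm all}=h(u)-h(u\mid z)=I(u;z),
\end{equation}
where $I$ denotes mutual information. Clearly $\Delta_{\rm proj}\le\Delta_{\rm all}$. We must therefore find how dependent two uncorrelated blocks of a log-concave vector can be.

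A random vector is \emph{isotropic} if it has mean zero and identity covariance matrix. We write $|\cdot|$ for volume, $B^\circ$ for the polar of $B$, $\psi$ for the digamma function, and $c,C$ for positive absolute constants that may change from line to line. We use Pr\'ekopa's theorem that marginals of log-concave functions are log-concave, and Gr\"unbaum's bound $\Pr(Y\ge\E Y)\ge1/e$ for log-concave $Y$. We also use the following results.

\begin{enumerate}
\item[(F1)] \emph{Thin-shell theorem} (Klartag and Lehec, 2025b). An isotropic log-concave vector $\chi$ in $\R^d$ has $\mathrm{Var}\|\chi\|^2\le C_0d$, for an absolute constant $C_0$.
\item[(F2)] (Bourgain and Milman, 1987.) A convex body $B\subset\R^d$ with $0$ in its interior has $|B||B^\circ|\ge(c/d)^d$.
\item[(F3)] (Fradelizi et al., 2016.) If $\xi$ has a log-concave density $e^{-V}$ on $\R^m$, then $\Pr\{|V(\xi)-h(\xi)|\ge t\}\le2\exp\{-t^2/(2m+2t)\}$ for $t>0$.
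\item[(F4)] (Borell, 1973.) If $\phi$ is integrable and log-concave on $(0,\infty)$, then $r\mapsto\Gamma(r)^{-1}\int_0^\infty s^{r-1}\phi(s)\,ds$ is log-concave on $(0,\infty)$.
\item[(F5)] \emph{Dar's inequality}, conjectured by Dar (1999) and proved by Liu et al.\ (2026). For convex bodies $A,A'\subset\R^N$ and $M=\max_x|(A+x)\cap A'|$,
\[
|A+A'|^{1/N}\ge M^{1/N}+\bigl(|A||A'|/M\bigr)^{1/N}.
\]
\end{enumerate}

In the next three lemmas, $1\le d\le m$ and $\xi=(v,w)\in\R^d\times\R^{m-d}$ is isotropic with density $p=e^{-V}$, where $V$ is convex and lower semicontinuous. Let $E=\R^d\times\{0\}$, and define
\[
g(a)=\int\min\{p(x),p(x-a)\}\,dx,\qquad
\Lambda^*(a)=\sup_\theta\bigl\{\theta^\top a-\log\E e^{\theta^\top\xi}\bigr\}.
\]
The overlap $g$ is continuous and log-concave, with $g(0)=1$. We first bound $h(v\mid w)$ from below by the integral of $g$ over $E$. We then show that $g$ is large where $\Lambda^*$ is small, and that $\Lambda^*$ is small on a large part of $E$.

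\begin{lemma}\label{lem:overlap}
$h(v\mid w)\ge\log\int_Eg-d\log2$.
\end{lemma}

\begin{proof}
Let $\tau$ be $V(\xi)$ plus an independent standard exponential variable. Then $(v,w,\tau)$ has density $e^{-\tau}\mathbf 1\{V(v,w)\le\tau\}$. Put $\rho(w,\tau)=|\{v:V(v,w)\le\tau\}|^{1/d}$. By the Brunn--Minkowski inequality, $\rho$ is concave where it is positive. For $r>0$ let
\[
M(r)=\iint e^{-\tau}\rho^r\,dw\,d\tau=r\int_0^\infty s^{r-1}\phi(s)\,ds,
\qquad \phi(s)=\iint_{\rho\ge s}e^{-\tau}\,dw\,d\tau .
\]
Fubini's theorem gives $M(d)=1$ and $M(2d)=\int_Eg$. Given $(w,\tau)$, the vector $v$ is uniform on a set of volume $\rho^d$. Therefore $h(v\mid w)\ge h(v\mid w,\tau)=d\,M'(d)$.

The function $\phi$ is log-concave and at most $s^{-d}$, hence integrable. By (F4), $\log\{M(r)/\Gamma(r+1)\}$ is concave. Comparing its derivative at $d$ with its chord over $[d,2d]$ gives
\[
d\,M'(d)\ge\log M(2d)+d\,\psi(d+1)-\log\{(2d)!/d!\}.
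\]
Finally, $\psi(d+1)\ge\log d$ and $(2d)!/d!\le(2d)^d$.
\end{proof}

The next proof uses a standard way of lifting a log-concave function to a convex body (see Artstein-Avidan et al., 2004).

\begin{lemma}\label{lem:dar}
If $\Lambda^*(a)\le d$, then $g(a/2)\ge\exp(-57\sqrt{md})$.
\end{lemma}

\begin{proof}
The set $\mathcal R=\{g\ge\exp(-57\sqrt{md})\}$ is closed and convex, and it contains $0$. By separation, it suffices to fix $\theta$ with $r:=\theta^\top a/2>0$ and find $a'\in\mathcal R$ with $\theta^\top a'\ge r$.

Let $Y=\theta^\top\xi$. We claim that $\Pr(Y\ge r)\ge e^{-5d}$. Suppose not. The survival function of $Y$ is log-concave and at least $1/e$ at zero, so $\Pr(Y\ge t)\le e^{-4dt/r}$ for $t\ge r$. With $\lambda=2d/r$,
\[
\E e^{\lambda Y}\le e^{\lambda r}+\int_r^\infty\lambda e^{\lambda t}e^{-2\lambda t}\,dt\le2e^{2d}.
\]
Then $\Lambda^*(a)\ge4d-\log(2e^{2d})>d$, a contradiction. We also have $\Pr(Y\le0)\ge1/e\ge e^{-5d}$.

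Put $h_0=h(\xi)$, $s=32m$ and $N=33m$, and consider the convex body
\[
K=\bigl\{(x,x')\in\R^m\times\R^s:\ 2\|x'\|_\infty\le1-(V(x)-h_0)/s\bigr\}\subset\R^N .
\]
Its fibre over $x$ has volume $f(x)=\{1-(V(x)-h_0)/s\}_+^s\le e^{h_0}p(x)$. In particular $|K|\le e^{h_0}$. Since $1-t\ge e^{-t-t^2}$ for $|t|\le\frac12$, we have $f\ge e^{h_0-8d}p$ wherever $|V-h_0|\le16\sqrt{md}$. By (F3), the remaining set has probability at most $2e^{-7.5d}$. Hence the caps
\[
A=K\cap\{\theta^\top x\le0\},\qquad A'=K\cap\{\theta^\top x\ge r\}
\]
each have volume at least $e^{h_0-8d}(e^{-5d}-2e^{-7.5d})\ge e^{h_0-14d}$.

Let the translation $(a',a'')$ attain the maximum $M$ in (F5), and write $M=e^{-\beta}\sqrt{|A||A'|}$. As $A+A'\subset2K$, that inequality gives
\[
1+\frac{\beta^2}{2N^2}\le\cosh\frac\beta N\le\Bigl(\frac{|K|}{\sqrt{|A||A'|}}\Bigr)^{1/N}\le e^{14d/N}\le1+\frac{28d}{N}.
\]
Thus $\beta\le43\sqrt{md}$, and
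\[
e^{h_0}g(a')\ge\int\min\{f(x),f(x-a')\}\,dx\ge M\ge e^{h_0-14d-43\sqrt{md}} .
\]
So $a'\in\mathcal R$. The translate of $A$ meets $A'$, which forces $\theta^\top a'\ge r$.
\end{proof}

For the third lemma we take the argument by which Eldan and Klartag (2011) passed from thin-shell bounds to slicing bounds, and apply it to the restriction of $\Lambda^*$ to $E$.

\begin{lemma}\label{lem:section}
The set $B=\{a\in E:\Lambda^*(a)\le d\}$ has $d$-dimensional volume at least $c^d$.
\end{lemma}

\begin{proof}
Integrable log-concave functions decay exponentially, so the densities proportional to $e^{\theta^\top x}p(x)$ form a regular exponential family. Its mean ranges over the interior $\Omega$ of the support of $p$. The function $\Lambda^*$ is smooth on $\Omega$, is infinite elsewhere, and has compact sublevel sets. Its Hessian at $a$ is $\Gamma_a^{-1}$, where $\Gamma_a$ is the covariance matrix of the member with mean $a$.

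Let $\Phi=\Lambda^*|_E$, and let $\Pi$ be the coordinate projection onto $E$. Then $\nabla^2\Phi(a)=\Pi\Gamma_a^{-1}\Pi^\top$, and $\nabla^2\Phi(0)=I_d$. Let $\zeta$ be the centred version of the member with mean $a$. Along a curve $a(t)$ in $E\cap\Omega$, we have $\dot\theta=\Gamma_a^{-1}\dot a$ and $\dot\Gamma_a=\E[(\dot\theta^\top\zeta)\zeta\zeta^\top]$. Consequently
\[
\frac{d}{dt}\log\det\nabla^2\Phi=-\E\bigl[(\dot\theta^\top\zeta)\|\chi\|^2\bigr],
\qquad \chi=(\nabla^2\Phi)^{-1/2}\Pi\Gamma_a^{-1}\zeta .
\]
The vector $\chi$ is isotropic and log-concave in $\R^d$. The variable $\dot\theta^\top\zeta$ has mean zero and variance $\dot a^\top\nabla^2\Phi\,\dot a$. By the Cauchy--Schwarz inequality and (F1),
\begin{equation}\label{eq:logdet}
\Bigl|\frac{d}{dt}\log\det\nabla^2\Phi\Bigr|\le\sqrt{C_0d}\,\bigl(\dot a^\top\nabla^2\Phi\,\dot a\bigr)^{1/2}.
\end{equation}

Let $\Psi\ge0$ be the Legendre transform of $\Phi$ on $E$. On the interior of its domain, $\nabla\Psi$ is the inverse of $\nabla\Phi$, and $\nabla\Psi(0)=0$. Outside $B$, convexity gives $\Phi\ge d\|\cdot\|_B$, where $\|\cdot\|_B$ is the gauge of $B$. It follows that $\Psi\le d$ on $dB^\circ$.

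Fix $\eta\in\frac d2B^\circ$, and take the curve $a(t)=\nabla\Psi(t\eta)$ for $0\le t\le1$. Then
\[
\int_0^1\dot a^\top\nabla^2\Phi\,\dot a\,dt=\eta^\top\nabla\Psi(\eta)\le\Psi(2\eta)-\Psi(\eta)\le d .
\]
Integrating \eqref{eq:logdet} yields $\det\nabla^2\Psi(\eta)\ge\exp(-d\sqrt{C_0})$. Also $\Phi(\nabla\Psi(\eta))=\eta^\top\nabla\Psi(\eta)-\Psi(\eta)\le d$. Thus $\nabla\Psi$ maps $\frac d2B^\circ$ injectively into $B$, and
\[
|B|\ge\exp(-d\sqrt{C_0})\,(d/2)^d\,|B^\circ| .
\]
Multiply by $|B|$ and apply (F2).
\end{proof}

\begin{proposition}\label{prop:ent}
If $(v,w)\in\R^d\times\R^{m-d}$ is isotropic and log-concave, then
\[
h(v\mid w)\ge-\frac d2\log\frac{Cm}{d}\qquad\text{and}\qquad I(v;w)\le\frac d2\log\frac{Cm}{d}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dar}, the log-concavity of $g$ and $g(0)=1$, we have $g\ge e^{-57d}$ on $\frac12\sqrt{d/m}\,B$. Lemma~\ref{lem:section} then gives $\int_Eg\ge(cd/m)^{d/2}$, and Lemma~\ref{lem:overlap} gives the first bound. The second follows from $h(v)\le\frac d2\log(2\pi e)$.
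\end{proof}

For $d=m$, the first bound is the entropy form of the slicing theorem of Klartag and Lehec (2025a).

\begin{theorem}\label{thm:lc}
Fix $S$ and a positive definite $W$, and let $d=\min(n,k)$. With suprema taken over all log-concave $F$ with covariance matrix $W$,
\begin{align*}
\frac d2\log\frac{n}{4d}&\le\sup_F\Delta_{\rm proj}\le\frac d2\log\frac{Cn}{d},\\
\frac d2\log\frac{m}{8d}&\le\sup_F\Delta_{\rm all}\le\frac d2\log\frac{Cm}{d},
\end{align*}
where $C$ is an absolute constant. Both suprema are also at least $d/16$. Without log-concavity, both are infinite.
\end{theorem}

\begin{proof}
The quantities in \eqref{eq:delta} are unchanged when invertible affine maps are applied separately to $u$ and $z$. As these blocks are uncorrelated, we may take $(u,z)$ to be isotropic. Proposition~\ref{prop:ent}, with $v$ the smaller block, gives the upper bound for $\Delta_{\rm all}$. If $k\le n$, then $m\le2n$, and the upper bound for $\Delta_{\rm proj}$ follows. If $k>n$, then $d=n$. In that case we apply Proposition~\ref{prop:ent} to the standardized vector $G\eps$, with no second block. Together with \eqref{eq:loewner} it gives
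\[
h(G\eps)\ge\tfrac12\log\det\Sigma-Cn,\qquad\text{whereas}\qquad h(u)\le\tfrac12\log\det(2\pi e\Sigma).
\]
Hence $\Delta_{\rm proj}\le Cn$, as required.

For the lower bounds, note that $\eps\mapsto(u,z)$ is a linear bijection. After rescaling its two blocks, any uncorrelated pair $(u,z)\in\R^n\times\R^k$ with a density therefore arises from an error with covariance matrix $W$. We use two examples in which $z$ is scalar.

In the first, $U_1,U_2$ are independent and uniform on $[0,1]$, $u=U_1+U_2/4$ and $z=U_1/4-U_2$. These are uncorrelated, and $u+z/4=\frac{17}{16}U_1$. The trapezoidal density of $u$ has entropy $\frac18$, so
\[
h(u)-h(u+z/4)=\tfrac18-\log\tfrac{17}{16}>\tfrac1{16}.
\]

In the second, $\gamma\sim\Normal(0,I_{r-1})$, and $Y$ is $\|\gamma\|^2/2$ plus an independent standard exponential variable. The density of $(\gamma,Y)$ is proportional to $e^{-Y}\mathbf 1\{Y\ge\|\gamma\|^2/2\}$, so it is log-concave. The variable $Y$ is uncorrelated with $\gamma$ and has variance $(r+1)/2$. Let $Y'$ be an independent Gaussian variable with the same variance. Then $u=(\gamma,Y+Y')\in\R^r$ and $z=Y-Y'$ are uncorrelated. Adding $z$ to the last coordinate of $u$ gives $(\gamma,2Y)$, and
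\[
h(u)-h(\gamma,2Y)\ge h(Y')-1-\log2=\frac12\log\frac{\pi(r+1)}{4e}\ge\frac12\log\frac{r+1}{4}.
\]

Take $d$ independent copies of either example, with $r=\lfloor n/d\rfloor$ in the second, and fill the unused coordinates with independent Gaussian variables. The entropy differences add, which proves both lower bounds for $\Delta_{\rm proj}$. Since $I(u;z)$ is symmetric, for $\Delta_{\rm all}$ we may interchange the two blocks and replace $n$ by $\max(n,k)\ge m/2$.

Finally, in the first example replace $U_1,U_2$ by independent variables of unit variance, with $U_2$ Gaussian and $h(U_1)\to-\infty$. Then $h(u)\ge h(U_2/4)$ while $h(u+z/4)\to-\infty$. This proves the last claim.
\end{proof}

In particular, when $k/n\to0$, the loss of MinT per series tends to zero uniformly over log-concave errors.

The recent preprint behind (F5) is needed only for the leading constant. In Lemma~\ref{lem:dar} one can instead use the averaging bound $M\ge|A||A'|/|A'-A|$ and the Rogers--Shephard inequality $|K-K|\le4^N|K|$. These give $g(a/2)\ge e^{-Cm}$, and hence the upper bounds of Theorem~\ref{thm:lc} with the factor $d$ in place of $d/2$.

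\section{Reconciliation with an unknown covariance matrix}\label{sec:unknown}

Let $\eps_1,\dots,\eps_{T+1}$ be independent $\Normal(0,W)$ errors, with $W$ positive definite and unknown. A rule now sees $(y_t,\hat y_t)_{t\le T}$ and $\hat y_{T+1}$, and issues a density for $b_{T+1}$. A scenario is any joint law of the observations and forecasts that has these errors. The \emph{regret} of a rule is its expected logarithmic score minus $\frac12\log\det(2\pi e\Sigma)$, the score of MinT with known $W$.

Let $x_t\in\R^m$ consist of $z_t$ followed by $J\eps_t$. For $T\ge m$, let $L$ and $\hat L$ be the lower triangular Cholesky factors of $\mathrm{Cov}(x_t)$ and $\sum_{t\le T}x_tx_t^\top$. Put
\[
\omega=\hat L^{-1}x_{T+1},\qquad \ell_j=\sum_{i<j}\omega_i^2,\qquad \nu_j=T-j+1 .
\]
The first $k$ coordinates of $\omega$, denoted by $\omega'$, are known when the forecast is made. We denote the others by $\omega''$.

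\begin{definition}[Sequential $t$ rule]
For $j=k+1,\dots,m$ in turn, generate $\omega_j$ as $\{(1+\ell_j)/\nu_j\}^{1/2}$ times an independent Student $t_{\nu_j}$ variable. Issue the resulting law of $J\hat y_{T+1}+J\hat L\omega$.
\end{definition}

Predictive laws of this type are familiar from invariant prediction (Eaton and Sudderth, 2002), and Liang and Barron (2004) proved minimaxity in univariate regression. Our lower bound is a direct form of the Hunt--Stein argument (Kiefer, 1957), adapted to a future error that is partly observed.

\begin{lemma}\label{lem:pivot}
For every $W$, the density $q^*(\omega''\mid\omega')$ generated by this recursion is the true conditional density of $\omega''$ given $\omega'$. Moreover, $\hat L_{jj}^2/L_{jj}^2\sim\chi^2_{\nu_j}$ for $j\le m$, and $(1+\ell_j)^{-1}\sim\mathrm{Beta}\bigl(\frac{\nu_j+1}2,\frac{j-1}2\bigr)$ for $2\le j\le m+1$.
\end{lemma}

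\begin{proof}
Regress coordinate $j$ on the preceding coordinates, using $x_1,\dots,x_T$. The residual sum of squares is $\hat L_{jj}^2$. At time $T+1$, the prediction error is $\hat L_{jj}\omega_j$ and the leverage is $\ell_j$. Condition on the first $j-1$ coordinates of $x_1,\dots,x_{T+1}$, which determine $\omega_1,\dots,\omega_{j-1}$. The prediction error is then $\Normal(0,L_{jj}^2(1+\ell_j))$, and it is independent of $\hat L_{jj}^2\sim L_{jj}^2\chi^2_{\nu_j}$. This gives the recursion. The beta law is the distribution of Hotelling's statistic.
\end{proof}

\begin{theorem}\label{thm:unknown}
The minimax regret, with the supremum taken over $W$ and scenarios, is infinite if $T<m$. If $T\ge m$, it equals
\[
\rho_T=\sum_{\nu=T-m+1}^{T-k}\left[\log\frac{\Gamma(\frac\nu2)}{\Gamma(\frac{\nu+1}2)}
+\frac\nu2\Bigl\{\psi\bigl(\tfrac{\nu+1}2\bigr)-\psi\bigl(\tfrac\nu2\bigr)\Bigr\}
+\frac12\psi\bigl(\tfrac{T+1}2\bigr)-\frac12\right],
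\]
and the sequential $t$ rule has regret $\rho_T$ for every $W$ and every scenario.
\end{theorem}

\begin{proof}
\emph{Regret of the rule.} By Lemma~\ref{lem:pivot}, its expected score is
\[
\sum_{j>k}\Bigl[\E\log\hat L_{jj}+\tfrac12\E\log\{(1+\ell_j)/\nu_j\}+h(t_{\nu_j})\Bigr].
\]
With $\nu=\nu_j$, we have
\begin{gather*}
\E\log\hat L_{jj}^2=\log(2L_{jj}^2)+\psi(\tfrac\nu2),\qquad
\E\log(1+\ell_j)=\psi(\tfrac{T+1}2)-\psi(\tfrac{\nu+1}2),\\
h(t_\nu)=\tfrac{\nu+1}2\bigl\{\psi(\tfrac{\nu+1}2)-\psi(\tfrac\nu2)\bigr\}
+\log\bigl\{\sqrt{\nu\pi}\,\Gamma(\tfrac\nu2)/\Gamma(\tfrac{\nu+1}2)\bigr\}.
\end{gather*}
Since $\det\Sigma=\prod_{j>k}L_{jj}^2$, the regret is $\rho_T$.

\emph{Lower bound for $T\ge m$.} In the rest of the proof we use the scenario $J\hat y_t=0$ for all $t$. A rule then sees exactly $x_1,\dots,x_T$ and $z_{T+1}$. Write $[x_1,\dots,x_T]=\hat LO$ and $\hat L=LD$. By the Bartlett decomposition, $D$, $O$ and $L^{-1}x_{T+1}$ are independent, with laws that do not depend on $L$. Also $\omega=D^{-1}L^{-1}x_{T+1}$.

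Let $f_D$ be the conditional density of $\omega''$ given $\omega'$ and $D$. A rule amounts to a density $q(\omega''\mid\omega',\hat L,O)$. Its regret at $L$ is $\E\,r(D,LD)$, where
\[
r(D,M)=\E\left[\log\frac{f_D(\omega''\mid\omega')}{q(\omega''\mid\omega',M,O)}\;\Big|\;D\right]\ge0 .
\]

The lower triangular matrices with positive diagonal form a solvable, hence amenable, group. Let $\lambda$ be its right Haar measure. Fix $\delta>0$ and a compact set $\mathcal K$ with $\Pr(D\in\mathcal K)\ge1-\delta$. Amenability provides a compact set $\mathcal A$ of positive measure such that $\mathcal B=\mathcal A\mathcal K^{-1}$ has $\lambda(\mathcal B)\le(1+\delta)\lambda(\mathcal A)$ (Emerson and Greenleaf, 1967). Average the regret over $L\in\mathcal B$, and substitute $M=LD$. As $\mathcal BD\supset\mathcal A$ for $D\in\mathcal K$,
\[
\sup_L\E\,r(D,LD)\ge\frac1{\lambda(\mathcal B)}\int_{\mathcal A}\E\bigl[\mathbf 1_{\mathcal K}(D)\,r(D,M)\bigr]\lambda(dM).
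\]
For fixed $M$ we have $\E(q/q^*)=1$, by Lemma~\ref{lem:pivot} and the independence of $O$ and $\omega$. Using $\log(q^*/q)\ge1-q/q^*$, we obtain
\[
\E\bigl[\mathbf 1_{\mathcal K}(D)\,r(D,M)\bigr]\ge\E\bigl[\mathbf 1_{\mathcal K}(D)\log(f_D/q^*)\bigr]-\delta .
\]
The variable $\log(f_D/q^*)$ is integrable with mean $\rho_T$. Letting $\delta\to0$ proves the bound.

\emph{The case $T<m$.} A rule may ignore data, so it suffices to treat $T=m-1$. Suppose that some rule has regret at most $R_0<\infty$ for every $W$. Let the first $m-1$ coordinates $x_t'$ of $x_t$ be standard Gaussian. Let the last be $\beta^\top x_t'$ plus independent $\Normal(0,\sigma^2)$ noise.

The past design matrix $Z$ is square and almost surely invertible. Let $\hat\beta$ interpolate the past data, and put $Y=|x_{T+1,m}-\hat\beta^\top x'_{T+1}|$. The law of $Y/\sigma$ does not depend on $(\beta,\sigma)$. Choose $0<a<a'$ with $\Pr(a\le Y/\sigma<a')\ge\frac12$. For $\sigma_i=(a'/a)^i$, the events $\mathcal E_i=\{a\sigma_i\le Y<a'\sigma_i\}$ are disjoint.

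Let $P_{\beta,i}$ be the law of $(x_1,\dots,x_{T+1})$ under $(\beta,\sigma_i)$. Let $P'_{\beta,i}$ be the law obtained when the last $n$ coordinates of $x_{T+1}$ are drawn from the rule. The regret is the Kullback--Leibler divergence between these laws, so the data processing inequality gives
\[
R_0\ge\mathrm{KL}(P_{\beta,i}\,\|\,P'_{\beta,i})\ge-\tfrac12\log P'_{\beta,i}(\mathcal E_i)-\log2 .
\]
Thus $P'_{\beta,i}(\mathcal E_i)\ge e^{-2R_0}/4$. Now average over $\beta\sim\Normal(0,\alpha I)$. Given $Z$, the past responses become $\Normal(0,\alpha ZZ^\top+\sigma_i^2I)$. For $i=1,\dots,N$ these laws merge in total variation as $\alpha\to\infty$, and hence so do the averaged laws $P'_{\beta,i}$. Disjointness gives $Ne^{-2R_0}/4\le1$ for every $N$, a contradiction.
\end{proof}

For comparison, let MinT(Sample) be Gaussian MinT with $W$ replaced by $\hat W=T^{-1}\sum_{t\le T}\eps_t\eps_t^\top$.

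\begin{proposition}\label{prop:plug}
The regret of MinT(Sample) is infinite for $T\in\{m,m+1\}$. For $T\ge m+2$, it is strictly larger than $\rho_T$ and equals
\[
\kappa_T(n,k)=\frac12\left[\sum_{\nu=T-n-k+1}^{T-k}\Bigl\{\psi\bigl(\tfrac\nu2\bigr)+\log\tfrac2T\Bigr\}
+\frac{nT(T-1)}{(T-k-1)(T-n-k-1)}-n\right].
\]
For such $T$, a fixed projection $G$ used with $\hat W$ has regret $\kappa_T(n,0)+\frac12\log\{\det(GWG^\top)/\det\Sigma\}$.
\end{proposition}

\begin{proof}
MinT(Sample) issues $\Normal(0,I_n/T)$ for $\omega''$. This differs from the true conditional law $q^*$, which gives the strict inequality. Its expected score is
\[
\sum_{j>k}\E\log\hat L_{jj}+\frac n2\log\frac{2\pi}T+\frac T2\,\E\|\omega''\|^2 .
\]
The last term is infinite if $\nu_m\le2$. Otherwise, use $\|\omega''\|^2=\ell_{m+1}-\ell_{k+1}$ and $\E(1+\ell_j)=(T-1)/(T-j)$. For a fixed $G$, apply the same calculation to the vectors $G\eps_t$, with $k=0$.
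\end{proof}

\section{Application}\label{sec:app}

Table~\ref{tbl:regret} evaluates these formulas at the dimensions of the larger simulation and the tourism study in Wickramasuriya (2024). Those experiments use fitted residuals in place of independent errors, so the comparison is only indicative.

\begin{table}[ht]
\centering
\caption{Regret due to estimating the covariance matrix, in nats. A fixed projection also incurs the log-determinant term in Proposition~\ref{prop:plug}.}
\label{tbl:regret}
\begin{tabular}{lrrrccc}
\toprule
 & $m$ & $n$ & $T$ & Fixed projection & MinT(Sample) & Sequential $t$\\
\midrule
Simulation & 43 & 36 & 100 & 6.7 & 11.1 & 5.5\\
Simulation & 43 & 36 & 500 & 0.8 & 1.1 & 0.9\\
Tourism & 85 & 77 & 120 & 54.8 & 86.1 & 21.1\\
\bottomrule
\end{tabular}
\end{table}

MinT(Sample) improves on a fixed projection such as OLS only if the advantage of MinT under known $W$ exceeds about $4.4$, $0.3$ and $31.3$ nats, respectively. This is consistent with the reported sample covariance results, in which MinT came last under the logarithmic score in the first and third settings and first in the second. At the dimensions of the first and third settings, the sequential $t$ rule beats every fixed projection used with $\hat W$, whatever the value of $W$.

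\section{Conclusion}\label{sec:concl}

The optimality of MinT for all translation invariant proper scores is equivalent to the independence of its error and the incoherence. Among elliptical laws, only the Gaussian has this property. For log-concave errors, the worst-case loss of MinT under the logarithmic score is now known up to an additive term of order $d=\min(n,k)$. For Gaussian errors with an unknown covariance matrix, the minimax regret is known exactly, and substituting the sample covariance matrix does not attain it.

We have not determined the additive $O(d)$ term in Theorem~\ref{thm:lc}, and the constant from our proof is too large for numerical use. Theorem~\ref{thm:unknown} concerns independent Gaussian errors and the worst case over $W$. It leaves room for shrinkage to do better on structured covariance matrices, and it does not cover serially dependent errors.

\section*{References}
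\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Artstein-Avidan, S., Klartag, B. and Milman, V. (2004). The Santal\'o point of a function, and a functional form of the Santal\'o inequality. \emph{Mathematika} 51.

Boll, C. H. (1955). \emph{Comparison of experiments in the infinite case}. PhD thesis, Stanford University.

Borell, C. (1973). Complements of Lyapunov's inequality. \emph{Mathematische Annalen} 205.

Bourgain, J. and Milman, V. D. (1987). New volume ratio properties for convex symmetric bodies in $\R^n$. \emph{Inventiones Mathematicae} 88.

Carrara, C., Azzimonti, D., Corani, G. and Zambon, L. (2025). Modeling uncertainty in the covariance matrix for probabilistic forecast reconciliation. arXiv:2506.19554.

Corani, G., Azzimonti, D., Augusto, J. P. S. C. and Zaffalon, M. (2021). Probabilistic reconciliation of hierarchical forecast via Bayes' rule. \emph{Lecture Notes in Computer Science} 12459.

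Dar, S. (1999). A Brunn--Minkowski-type inequality. \emph{Geometriae Dedicata} 77.

Eaton, M. L. and Sudderth, W. D. (2002). Group invariant inference and right Haar measure. \emph{Journal of Statistical Planning and Inference} 103.

Eldan, R. and Klartag, B. (2011). Approximately Gaussian marginals and the hyperplane conjecture. \emph{Contemporary Mathematics} 545.

Emerson, W. R. and Greenleaf, F. P. (1967). Covering properties and F\o lner conditions for locally compact groups. \emph{Mathematische Zeitschrift} 102.

Fradelizi, M., Madiman, M. and Wang, L. (2016). Optimal concentration of information content for log-concave densities. In \emph{High Dimensional Probability VII}.

Gneiting, T. and Raftery, A. E. (2007). Strictly proper scoring rules, prediction, and estimation. \emph{Journal of the American Statistical Association} 102.

Holzmann, H. and Eulert, M. (2014). The role of the information set for forecasting, with applications to risk management. \emph{Annals of Applied Statistics} 8.

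Hyndman, R. J., Ahmed, R. A., Athanasopoulos, G. and Shang, H. L. (2011). Optimal combination forecasts for hierarchical time series. \emph{Computational Statistics \& Data Analysis} 55.

Kiefer, J. (1957). Invariance, minimax sequential estimation, and continuous time processes. \emph{Annals of Mathematical Statistics} 28.

Klartag, B. and Lehec, J. (2025a). Affirmative resolution of Bourgain's slicing problem using Guan's bound. \emph{Geometric and Functional Analysis} 35.

Klartag, B. and Lehec, J. (2025b). Thin-shell bounds via parallel coupling. arXiv:2507.15495.

Liang, F. and Barron, A. (2004). Exact minimax strategies for predictive density estimation, data compression, and model selection. \emph{IEEE Transactions on Information Theory} 50.

Liu, Y., Lu, X., Sun, Q. and Yang, K. (2026). A proof of Dar's conjecture. arXiv:2612.29265.

Nugteren, A., Abolghasemi, M., Mengersen, K. and Drovandi, C. (2026). Hierarchical Bayes meets hierarchical forecasting: A flexible framework for level-focused forecasts. arXiv:2606.23009.

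Panagiotelis, A., Gamakumara, P., Athanasopoulos, G. and Hyndman, R. J. (2023). Probabilistic forecast reconciliation: Properties, evaluation and score optimisation. \emph{European Journal of Operational Research} 306.

Principato, G., Stoltz, G., Amara-Ouali, Y., Goude, Y., Hamrouche, B. and Poggi, J.-M. (2026). Conformal prediction for hierarchical data. \emph{Transactions on Machine Learning Research}. arXiv:2411.13479.

Torgersen, E. N. (1972). Comparison of translation experiments. \emph{Annals of Mathematical Statistics} 43.

Wickramasuriya, S. L. (2024). Probabilistic forecast reconciliation under the Gaussian framework. \emph{Journal of Business \& Economic Statistics} 42. arXiv:2103.11128 (2021).

Wickramasuriya, S. L., Athanasopoulos, G. and Hyndman, R. J. (2019). Optimal forecast reconciliation for hierarchical and grouped time series through trace minimization. \emph{Journal of the American Statistical Association} 114.

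Zambon, L., Azzimonti, D. and Corani, G. (2024). Efficient probabilistic reconciliation of forecasts for real-valued and count time series. \emph{Statistics and Computing} 34.

\endgroup
\end{document}
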